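\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[An integral test without a rate of decay]{An integral test for order statistics of a stationary Gaussian process with arbitrarily slow decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a centered stationary Gaussian process $X$ of unit variance whose correlation function satisfies $r(t)=1-C|t|^\alpha+o(|t|^\alpha)$ at the origin, and let $X_{r:n}$ be the $r$th smallest of $n$ independent copies of $X$. The classical integral test decides whether $X_{r:n}(t)>f(t)$ at arbitrarily large times, but it needs a rate of decay of correlations, the weakest known being $r(t)=O(1/\log t)$. We prove an explicit test that needs no rate. It applies to every positive non-decreasing $f$, provided that $r(t)\to0$ and
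$\limsup_{t\to\infty}(\log t/\log A)\sup_{t\le s\le At}|r(s)-r(t)|<1$ for some $A>1$. The constant $1$ is optimal. The test has the Qualls--Watanabe criterion and the Kolmogorov criterion for Brownian motion as its two extreme cases, and within this class the former is valid for all $f$ if and only if $r(t)\log t$ is bounded. We deduce a law of the iterated logarithm whose constant has a phase transition at $r(t)\sim\log\log\log t/\log t$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Throughout, $X=\{X(t):t\ge0\}$ is a centered stationary Gaussian process with unit variance and continuous trajectories. We impose three conditions on its correlation function $r(t)=\ee X(0)X(t)$:
\begin{gather}
r(t)=1-C|t|^\alpha+o(|t|^\alpha)\quad\text{as }t\to0,\text{ where }0<\alpha\le2,\ C>0,\label{A1}\\
r(t)\to0\quad\text{as }t\to\infty,\label{A2}\\
\limsup_{t\to\infty}\ \frac{\log t}{\log A}\sup_{t\le s\le At}|r(s)-r(t)|<1\quad\text{for some }A>1.\label{A3}
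\end{gather}
By \eqref{A2}, $r^*(s)=\sup_{t\ge s}|r(t)|$ is less than $1$ for $s>0$. Given independent copies $X_1,\dots,X_n$ of $X$, we write $X_{r:n}(t)$ for the $r$th smallest of $X_1(t),\dots,X_n(t)$. Thus $X_{r:n}(t)>u$ means that at least
\[
k=n-r+1
\]
of the copies exceed $u$. Let $\Psi$ be the standard normal tail function. D\k{e}bicki, Hashorva, Ji and Tabi\'s \cite[Theorem 2.2]{DHJT} extended Pickands' theorem by showing that, for some $\mathscr C\in(0,\infty)$,
\begin{equation}\label{z}
z(u):=\pp\Big(\sup_{t\in[0,1]}X_{r:n}(t)>u\Big)\sim\mathscr C\,u^{2/\alpha}\Psi(u)^k\quad\text{as }u\to\infty.
\end{equation}

The basic question on the almost sure growth of such a process is the upper class problem. Given a positive non-decreasing function $f$, one asks for the probability of
\[
\mathscr E_f=\{X_{r:n}(t)>f(t)\text{ for arbitrarily large }t\}.
\]
The classical answer is that
\begin{equation}\label{QW}
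\pp(\mathscr E_f)=0\text{ or }1\quad\text{according as}\quad\mathscr I_f:=\int^\infty z(f(t))\D t\ \text{ is finite or infinite.}
\end{equation}
For $n=1$, Watanabe \cite{W} and Qualls and Watanabe \cite{QW} proved this under polynomial decay of $r$, and Pathak and Qualls \cite{PQ} reached $r(t)=O(1/\log t)$. D\k{e}bicki and Kosi\'nski \cite{DK} obtained \eqref{QW} for all order statistics, again under polynomial decay. It is the starting point of their Erd\H{o}s--R\'ev\'esz law, which extends that of Shao \cite{Shao} and concerns the last crossing times of
\[
f_p(t)=\Big(\frac2k\Big(\log t+\Big(\frac1\alpha-\frac k2+1-p\Big)\log_2t\Big)\Big)^{1/2}.
\]
Here $\log_2=\log\log$, and similarly $\log_3=\log\log\log$. As $z(f_p(t))$ is of order $(t\log^{1-p}t)^{-1}$, criterion \eqref{QW} says that $f_p$ is crossed at arbitrarily large times exactly when $p\ge0$.

Much less is known if $r(t)\log t$ is unbounded. Mittal and Ylvisaker \cite{MY75} discovered that, for regular $r$, the maximum is then asymptotically normal; see Li and Muirhead \cite{LM} for the latest result of this kind. Mittal and Ylvisaker \cite{MY76} and McCormick \cite{Mc2} also proved strong laws, in which the maximum is approximated by a deterministic term plus an estimator of the mean. The error in these laws is at least of order $\log_2t/\sqrt{\log t}$, the distance between $f_0$ and $f_1$. They are therefore too coarse to classify individual boundaries. We know of no integral test in this range, even for $n=1$.

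Our main result is such a test. Condition \eqref{A3} concerns only increments of $r$ and does not restrict how slowly $r$ tends to zero. (An averaged condition on increments appears in McCormick \cite{Mc1}.) It holds in each of the following cases:
\begin{itemize}
\item $r(t)=O(1/\log t)$, as in \cite{W,QW,PQ,DK}; take $A$ large.
\item $r(t)$ decreases to $0$ and $r(t)\log t$ is eventually non-decreasing, as in \cite{MY76}.
\item $t\log t\cdot r'(t)$ has a limit in $[-\infty,\infty]$. Such a limit must be $0$, because $r$ is bounded.
\end{itemize}

To state the test, choose a non-increasing function $\rho$ such that, for large $t$,
\begin{equation}\label{rho}
\rho(t)\ge1/\log t,\qquad\rho(t)=r(t)+O(1/\log t).
\end{equation}
By Lemma \ref{lem:r} below, $\rho(t)=\max\{r^*(t),1/\log t\}$ is always a possible choice. Take $T$ so large that $f$ is defined on $[T,\infty)$ and $\rho(T)\le1/e$. Put
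\[
\tau(t)=\log\frac1{\rho(t)},\qquad
\Lambda(t,x)=z\bigg(\frac{f(t)-x\sqrt{\rho(t)/k}}{\sqrt{1-\rho(t)}}\bigg),\qquad
m(s,x)=\int_{\{t\ge T:\ s\le\tau(t)<s+x^{-2}\}}\Lambda(t,x)\D t.
\]

\begin{theorem}\label{thm:test}
Assume \eqref{A1}--\eqref{A3}. For every positive non-decreasing function $f$, we have $\pp(\mathscr E_f)=0$ or $1$ according as
\[
\mathscr J_f:=\int_1^\infty x^2e^{-x^2/2}\int_0^\infty\min\{1,m(s,x)\}\D s\D x
\]
is finite or infinite.
\end{theorem}

The integral has a simple meaning. On the time scale $s=\tau(t)$, the standardized running mean of $k$ copies behaves like an Ornstein--Uhlenbeck process. A visit of this process to a high level $x$ lasts for a time of order $x^{-2}$, and $m(s,x)$ is the expected number of crossings of $f$ during such a visit. The classical integral $\mathscr I_f$ counts all these crossings, whereas $\mathscr J_f$ counts at most one per visit.

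The second theorem determines where the classical test stops, and shows that the constant in \eqref{A3} cannot be improved.

\begin{theorem}\label{thm:sharp}
\textup{(i)} Under \eqref{A1}--\eqref{A3}, criterion \eqref{QW} holds for all positive non-decreasing $f$ if and only if $r(t)=O(1/\log t)$.

\textup{(ii)} For every $\alpha\in(0,2]$ and every order statistic, there are a decreasing correlation function satisfying \eqref{A1} and \eqref{A2}, and a positive non-decreasing $f$, such that the upper limit in \eqref{A3} equals $1$ for all $A>1$, $\mathscr J_f=\infty$, and $\pp(\mathscr E_f)=0$.
\end{theorem}

For regular correlation functions, $\mathscr J_f$ is easy to evaluate.

\begin{theorem}\label{thm:lil}
Assume \eqref{A1} and $r(t)=\rho(t)+O(1/\log t)$. Here $\rho$ is a positive $C^1$ function tending to $0$, the ratio $t\rho'(t)/\rho(t)$ is eventually negative and non-decreasing, $\log|\rho'(t)|\sim-\log t$, and
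\[
\frac{\rho(t)\log t}{\log_2(1/\rho(t))}\to\gamma\in(0,\infty].
\]
Put $\ell(t)=\log(\rho(t)/|\rho'(t)|)$ and $g(t)=\big(\frac2k\big(\ell(t)+(\frac1\alpha-\frac k2)\log\ell(t)\big)\big)^{1/2}$.

\textup{(i)} Almost surely,
\[
\limsup_{t\to\infty}\frac{X_{r:n}(t)-\sqrt{1-\rho(t)}\,g(t)}{\sqrt{\frac2k\,\rho(t)\log_2(1/\rho(t))}}
=\begin{cases}\dfrac{1+\gamma}{2\sqrt\gamma}&\text{if }\gamma<1,\\[2mm]1&\text{if }\gamma\ge1.\end{cases}
\]

\textup{(ii)} Suppose also that $\rho(t)\log t\ge(\log_2(1/\rho(t)))^2$ for large $t$. Let $b$ be non-decreasing, with $1\le b(s)\le2\sqrt{\log s}$ for large $s$, and let
\begin{equation}\label{fb}
f(t)=\sqrt{1-\rho(t)}\,g(t)+\sqrt{\rho(t)/k}\ b(\tau(t)).
\end{equation}
Then $\pp(\mathscr E_f)=0$ or $1$ according as $\int^\infty b(s)e^{-b(s)^2/2}\D s$ is finite or infinite.
\end{theorem}

The integral in (ii) is Kolmogorov's integral for Brownian motion, and it involves neither $\alpha$ nor $k$. Part (ii) applies, for example, to $\rho(t)=(\log t)^{-\beta}$ with $0<\beta<1$, and to $1/\log_2t$, $1/\log_3t$ and so on. For $n=1$ and correlations as strong as these, laws of type (i) go back to \cite{MY76}. The transition at $\gamma=1$ lies below the precision of that work.

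The boundaries $f_p$ illustrate part (i). If $\rho(t)=c\log_3t/\log t$ or $\rho(t)=c\log_2t/\log t$, then $g(t)=f_0(t)+o((\log t)^{-1/2})$. Substituting $f_p$ for $X_{r:n}$ in the quotient in (i), we find that
\begin{align*}
\rho(t)=\frac{c\log_3t}{\log t}:&\qquad\pp(\mathscr E_{f_0})=1\text{ if }c<4,\qquad\pp(\mathscr E_{f_0})=0\text{ if }c>4;\\
\rho(t)=\frac{c\log_2t}{\log t}:&\qquad\pp(\mathscr E_{f_p})=1\text{ if }p\ge c,\qquad\pp(\mathscr E_{f_p})=0\text{ if }p<c.
\end{align*}

Under strong dependence, distant crossings are not asymptotically independent, so the comparison with independent blocks used in \cite{QW,DK} is not available. For the upper bound we condition on running means, an idea taken from \cite{MY76,Mc1}. For the lower bound we compare $X$, on a Cantor-like set of times, with a Brownian motion plus independent branching random walks. Comparison with trees is familiar from Kahane's multiplicative chaos \cite{Kahane}, whose critical point corresponds to the constant $1$ in \eqref{A3}. Our walks are of the two-speed type studied by Fang and Zeitouni \cite{FZ}, and we treat them by size-biasing, as in \cite{LPP}.

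Section \ref{sec:aux} contains the estimates on which these two bounds rest, together with a series form of $\mathscr J_f$. The three theorems are proved in Section \ref{sec:proofs}.

\section{Auxiliary Lemmas}\label{sec:aux}

The letters $K$ and $c$ denote positive constants whose values may change, and $a\asymp b$ means $cb\le a\le Kb$. We use the inequalities of Slepian, Sudakov--Fernique, Borell--TIS and Dudley in their standard forms; see \cite{AT}. We write
\[
X_{1:k}=\min_{a\le k}X_a,\qquad\Psi_l=\Psi(\sqrt l)\asymp l^{-1/2}e^{-l/2}\quad(l=1,2,\dots).
\]
Recall that $\Psi(x)e^{x^2/2}$ is decreasing. Integrating $e^{-x^2/2}\le e^{-v\sigma x+v^2\sigma^2/2}$ gives
\begin{equation}\label{tilt}
\Psi(y/\sigma)\le(v\sigma)^{-1}e^{-vy+v^2\sigma^2/2},\qquad y\in\rr,\quad v,\sigma>0.
\end{equation}

The first lemma shows that $r$ is almost monotone.

\begin{lemma}\label{lem:r}
There are $K>0$ and $\theta<1$ such that, for all large $t$:
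\begin{itemize}
\item[(a)] $\sup_{t\le s\le4t}|r(s)-r(t)|\le K/\log t$ and $t^{-1}\int_0^t|r(s)-r(t)|\D s\le K/\log t$;
\item[(b)] $r(t)\le r^*(t)\le r(t)+K/\log t$;
\item[(c)] $r(s)\le\rho(t)+(K+\theta\log(t/s))/\log t$ for $1\le s\le t$.
\end{itemize}
For \textup{(a)} and \textup{(b)} it is enough that the upper limit in \eqref{A3} is finite.
\end{lemma}

\begin{proof}
Let $\theta_0$ be larger than the upper limit in \eqref{A3}. Going from $s$ to $t$ in $\lceil\log(t/s)/\log A\rceil$ steps, we get
\begin{equation}\label{incr}
|r(s)-r(t)|\le\frac{K+\theta_0\log(t/s)}{\log s}\quad\text{for large }s\text{ and all }t\ge s.
\end{equation}
This proves (a), because $s\le\sqrt t$ contributes at most $2/\sqrt t$ to the average.

Let $v(t)$ be the variance of $t^{-1}\int_0^tX(s)\D s$. By (a), $v(t)=r(t)+O(1/\log t)$. By stationarity and the triangle inequality, $0\le v(2t)\le v(t)$. Any $s\ge t$ equals $2^is'$ with $i\ge0$ and $s'\in[t,2t)$. Hence $|r(s)|\le v(s)+K/\log t\le v(s')+K/\log t$, and (b) follows from (a).

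For (c), take $\theta_0<1$ and $\max\{\theta_0,r^*(1)\}<\theta<1$. If $s\ge t^{\theta_0/\theta}$, the claim follows from \eqref{incr}. If $s<t^{\theta_0/\theta}$, then $\theta\log(t/s)/\log t\ge\theta-\theta_0$, which exceeds $r(s)$ for $s$ larger than some $s_0$. Finally, on $[1,s_0]$ the quantity $\theta\log(t/s)/\log t$ tends uniformly to $\theta>r^*(1)$.
\end{proof}

Part (c) is used only in Lemma \ref{lem:cantor}. Now introduce the running means
\[
Y_a(t)=\frac1t\int_0^tX_a(s)\D s,\qquad V_a(t)=\frac{Y_a(t)}{\sqrt{\Var Y_a(t)}},\qquad V(t)=\frac1{\sqrt k}\sum_{a=1}^kV_a(t).
\]
The process $V$ has the same law as $V_1$. By Lemma \ref{lem:r}(a), uniformly in $0<s\le t$,
\begin{equation}\label{cov}
\Cov(X_a(s),Y_a(t))=\rho(t)+O(1/\log t),\qquad\Cov(Y_a(s),Y_a(t))=\rho(t)+O(1/\log t).
\end{equation}

The next two lemmas give upper bounds on crossing probabilities. The first extends \eqref{tilt} to the supremum over a small set.

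\begin{lemma}\label{lem:local}
Let $G$ be a separable centered Gaussian process, let $s_0$ be an index with $\sigma^2=\Var G(s_0)\in[\frac12,1]$, and let $v\ge1$. Suppose that
\[
\ee\sup_s|G(s)-G(s_0)|\le B/v,\qquad\sup_s|\Cov(G(s)-G(s_0),G(s_0))|\le B/v^2.
\]
Then $\pp(\sup G>y)\le Kv^{-1}e^{-vy+v^2\sigma^2/2}$ for all $y\in\rr$, where $K$ depends only on $B$.
\end{lemma}

\begin{proof}
Write $G(s)=G_0+\varepsilon(s)G_0+R(s)$, where $G_0=G(s_0)$, $|\varepsilon(s)|\le2B/v^2$, and $R$ is independent of $G_0$. Let $M=v\sup|R|$. Jensen's inequality gives $\ee M\le B$. In particular $\Var(vR(s))\le\pi B^2/2$, and so $\ee e^M\le K$ by the Borell--TIS inequality.

On $\{|G_0|\le4v\}$ we have $\sup G\le G_0+(8B+M)/v$, and we apply \eqref{tilt} conditionally on $M$. On $\{|G_0|>4v\}$ we have $v\sup G\le G_0^2/4+2B|G_0|+M$. By Markov's inequality this event contributes at most $Ke^{-vy}$, which is bounded by $Kv^{-1}e^{-vy+v^2/4}$.
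\end{proof}

If $w>0$, $w^2\asymp j$ and $0<\varrho<1$, then \eqref{z} and completing the square show that, uniformly in $x$,
\begin{equation}\label{zeta}
\zeta(x):=j^{\frac1\alpha-\frac k2}\exp\Big(-\frac{(w-x\sqrt\varrho)^2}{2(1-\varrho)}\Big)
\asymp z\Big(\frac w{\sqrt k}\Big)\exp\Big(\frac{x^2}2-\frac{(x-\kappa)^2}{2(1-\varrho)}\Big),\qquad\kappa=w\sqrt\varrho.
\end{equation}

\begin{lemma}\label{lem:first}
For every $B\ge1$ there is $K$ with the following property. Let $j\ge K$ and $t\ge2^{j/2}$, and let $w,\varrho>0$ and an integer $l\ge1$ satisfy
\[
j/B\le w^2\le Bj,\qquad|\varrho-\rho(t)|\le B/j,\qquad j\varrho\ge K,\qquad l\le Bj\varrho.
\]
Put $u=w/\sqrt k$. Then, for every interval $I\subset[0,t]$ of length $|I|\ge1$,
\begin{equation}\label{first1}
\pp\Big(\sup_IX_{1:k}>u,\ V(t)\le\sqrt l\Big)\le K|I|\sum_{l'=1}^l\Psi_{l'}\,\zeta(\sqrt{l'})+e^{-j}.
\end{equation}
If moreover $\sqrt l\le\kappa$, then
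\begin{equation}\label{first2}
\pp\Big(\sup_{[0,t]}X_{1:k}>u\Big)\le\Psi_l+Kt\,z(u)\,l\,e^{-(\kappa-\sqrt l)^2/2}+e^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\varrho\to0$ uniformly as $j\to\infty$. Write $V_a=V_a(t)$ and $\beta(s)=\Cov(X_a(s),V_a)$. By \eqref{cov}, $\Var Y_a(t)\ge\varrho/2$ and $\beta(s)=\sqrt\varrho\,(1+O(1/(j\varrho)))>0$ on $[0,t]$. Hence, for $1\le x\le\sqrt l$,
\begin{equation}\label{beta}
\beta(s)^2=\varrho+O(1/j),\qquad\beta(s)x=x\sqrt\varrho+O(j^{-1/2})=o(\sqrt j).
\end{equation}
Since $|r|\le1$, we also have $|\beta(s)-\beta(s')|\le2/(t\sqrt{\varrho/2})\le j^{-2}$ for $|s-s'|\le1$.

Split $I$ into at most $2|I|j^{1/\alpha}$ intervals of length at most $j^{-1/\alpha}$. Let $I'$ be one of them, fix $s_0\in I'$, and put
\[
\beta_0=\beta(s_0),\qquad\sigma^2=1-\beta_0^2,\qquad v=\frac{w-\beta_0x}{\sqrt k\,\sigma^2}\asymp\sqrt j.
\]
The processes $G_a(s)=X_a(s)-\beta(s)V_a$, $s\in I'$, are independent of each other and of $V_1,\dots,V_k$. They satisfy the assumptions of Lemma \ref{lem:local}, by \eqref{A1} and Dudley's bound.

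Consider the event where $V(t)\le x$ and $\max_a|V_a|\le j$. On it, $X_a\le G_a+\beta_0V_a+1/j$ throughout $I'$, and therefore
\begin{align*}
\pp\Big(\sup_{I'}X_{1:k}>u\ \Big|\ V_1,\dots,V_k\Big)
&\le K\prod_{a=1}^kv^{-1}e^{-v(u-\beta_0V_a)+v^2\sigma^2/2}\\
&\le Kj^{-k/2}\exp\Big(-\frac{(w-\beta_0x)^2}{2\sigma^2}\Big)\le Kj^{-1/\alpha}\zeta(x),
\end{align*}
where the last step uses \eqref{beta}. Sum over $I'$. Apply the result with $x=1$ on $\{V(t)\le1\}$, and with $x=\sqrt{l'}$ on $\{\sqrt{l'-1}<V(t)\le\sqrt{l'}\}$ for $2\le l'\le l$. The latter event has probability at most $K\Psi_{l'}$. As $\pp(\max_a|V_a|>j)\le e^{-j}$, we obtain \eqref{first1}. Inequality \eqref{first2} follows from \eqref{first1} and \eqref{zeta}.
\end{proof}

We turn to lower bounds. Fix $\delta\in(0,1)$. For an integer $H\ge2$, let
\[
d^*=\min\{d,H-d\},\qquad q_d=(d-\delta d^*)/H,\qquad0\le d\le H.
\]
Attach independent centered normal variables to the edges of the binary tree of height $H$, with variance $q_{d+1}-q_d$ between depths $d$ and $d+1$. For a leaf $\omega$, let $\xi(\omega)$ be the sum along the path from the root to $\omega$. We call $\xi$ a \emph{tree field}. It has unit variance, and two leaves whose last common ancestor has depth $d$ have covariance $q_d$.

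\begin{lemma}\label{lem:tree}
Let $\xi_1,\dots,\xi_k$ be independent tree fields, and let $\sqrt H/B\le v_a\le B\sqrt H$ for $a\le k$. Then, with $c>0$ depending only on $B$, $\delta$ and $k$,
\[
\pp\big(\text{some leaf }\omega\text{ has }\xi_a(\omega)>v_a\text{ for all }a\big)\ge c\min\Big\{1,\ 2^H\prod_{a=1}^k\Psi(v_a)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of such leaves. If $\ee N>1$, increase $v_1$ until $\ee N=1$; the new value is at most $2\sqrt H$. So we may assume that $\ee N\le1$. With $v=(v_1,\dots,v_k)$, this gives
\begin{equation}\label{mean}
e^{-|v|^2/2}\le K2^{-H}H^{k/2}.
\end{equation}
Fix a leaf $\omega_0$, and let $\hat\ee$ denote expectation given that $\omega_0$ is counted in $N$. By symmetry and Jensen's inequality, with $\eta=\delta/4$,
\[
\pp(N>0)=\ee N\cdot\hat\ee N^{-1}\ge\ee N\cdot(\hat\ee N^\eta)^{-1/\eta}.
\]
It remains to bound $\hat\ee N^\eta$.

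Condition on the variables along the path to $\omega_0$. For $0\le d<H$, let $R_d$ be the conditional mean number of counted leaves which leave that path at depth $d$. Concavity and subadditivity of $x^\eta$ give $\hat\ee N^\eta\le1+\sum_d\hat\ee R_d^\eta$.

Write $q=q_d$ and $\xi_a(\omega_0)=v_a+e_a$. Under $\hat\ee$, the variable $v_ae_a$ is stochastically smaller than a unit exponential one. The partial sum at depth $d$ is $y_a=q(v_a+e_a)+Z_a$, where the $Z_a$ are centered normal with variance $q(1-q)$, and all the $e_a$ and $Z_a$ are independent. By \eqref{tilt},
\[
R_d=2^{H-d-1}\prod_{a=1}^k\Psi\Big(\frac{v_a-y_a}{\sqrt{1-q}}\Big)
\le\frac{K2^{H-d}}{(H(1-q))^{k/2}}\exp\Big(-\frac{(1-q)|v|^2}2+q\langle v,e\rangle+\langle v,Z\rangle\Big).
\]
Put $h=(1-q)(1-\eta q)$. Taking the moment of order $\eta$ and using \eqref{mean}, we get
\[
(\hat\ee R_d^\eta)^{1/\eta}\le\frac{K2^{H-d}e^{-h|v|^2/2}}{(H(1-q))^{k/2}}\le\frac{K2^{H-d-hH}}{(H^{1-h}(1-q))^{k/2}}.
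\]
We have $1-h\ge q$ and $0\le q\le1-1/H$. The function $H^q(1-q)$ is log-concave and is at least $\frac12$ at both ends of this range, so the denominator is bounded below. Moreover $Hq(1-q)\le2d^*$, whence
\[
hH=H-d+\delta d^*-\eta Hq(1-q)\ge H-d+\delta d^*/2.
\]
Thus $\hat\ee R_d^\eta\le K2^{-\eta\delta d^*/2}$, and the sum over $d$ is bounded uniformly in $H$.
\end{proof}

On suitable sets of times, the correlations of $X$ are dominated by those of a tree field.

\begin{lemma}\label{lem:cantor}
There are $\delta\in(0,1)$, $K_0>0$ and, for all large $j$, integers $H_j$ with $2^{H_j}\asymp2^jj^{1/\alpha}$ and sets $\mathcal T_j\subset[\frac34\cdot2^j,2^j]$, indexed by the leaves of the binary tree of height $H_j$, such that the following holds with $\sigma_j^2=\rho(2^j)+K_0/j$.
\begin{itemize}
\item[(a)] If $t,t'\in\mathcal T_j$ have their last common ancestor at depth $d$, then $r(t-t')\le\sigma_j^2+(1-\sigma_j^2)q_d$.
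\item[(b)] If $t\in\mathcal T_j$ and $t'\in\mathcal T_i$ with $i<j$, then $r(t-t')\le\sigma_j^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=H_j=j+\lfloor\log j/(\alpha\log2)\rfloor-B$, where the integer $B$ is chosen below. Start from $[\frac34\cdot2^j,2^j]$. At step $d=0,\dots,H-1$, remove from each remaining interval its open middle part of relative length $(2+d^*)^{-2}$. Let $\mathcal T_j$ consist of the left endpoints of the $2^H$ final intervals. Since $\prod_d(1-(2+d^*)^{-2})\ge\frac14$, two distinct points as in (a) satisfy
\[
s:=|t-t'|\ge2^{j-d-4}(2+d^*)^{-2}.
\]

Suppose that $s\le1$, and let $h=H-d$. By \eqref{A1} and $r^*<1$, we have $1-r(s)\ge cs^\alpha$. Hence
\[
1-r(s)\ge c\,2^{\alpha B}j^{-1}\big(2^h(2+h)^{-2}\big)^\alpha\ge c\,2^{\alpha B}h/j,
\]
with $c$ independent of $B$. If $B$ is large enough, this is at least $2h/H\ge1-q_d$. So $r(s)\le q_d$, which implies (a).

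Suppose that $s>1$, and fix $\theta_1\in(\theta,1)$. We have $\log(2^j/s)\le d\log2+2\log(2+d)+K$. For $K_0$ large, Lemma \ref{lem:r}(c) therefore gives $r(s)\le\sigma_j^2+\theta_1d/j$. Take $\delta=(1-\theta_1)/2$. Since $H/j\to1$ and $\sigma_j\to0$, for large $j$ we get
\[
\theta_1d/j\le(1-\sigma_j^2)(1-\delta)d/H\le(1-\sigma_j^2)q_d.
\]
This proves (a). In (b) the distance lies in $[2^{j-2},2^j]$, and Lemma \ref{lem:r}(c) applies directly.
\end{proof}

The following Borel--Cantelli lemma for the Ornstein--Uhlenbeck process allows arbitrary weights. This is why Theorem \ref{thm:test} needs no regularity of $f$ beyond monotonicity. For a related test along arbitrary sequences of times, see Qualls \cite{Q77}.

\begin{lemma}\label{lem:ou}
Let $U_1,\dots,U_k$ be independent continuous centered Gaussian processes with covariance $e^{-|s-s'|/2}$. Put $U=k^{-1/2}\sum_aU_a$ and $D_a=U_a-U/\sqrt k$. For integers $l\ge1$ and $i\ge0$, let
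\[
E_{l,i}=\Big\{U(s)\ge\sqrt l\ \text{ and }\ \max_a|D_a(s)|\le1\ \text{ for all }s\in[i/l,(i+1)/l]\Big\}.
\]
If $\pi_{l,i}\in[0,1]$ and $\sum_{l,i}\pi_{l,i}\Psi_l=\infty$, then $\sum_{l,i}\pi_{l,i}1_{E_{l,i}}=\infty$ with positive probability.
\end{lemma}

\begin{proof}
For $h\ge0$ we can write $U(s+h)=e^{-h/2}(U(s)+W(e^h-1))$, where $W$ is a Brownian motion independent of $U(s)$. If $U(s)\ge\sqrt l+2/\sqrt l$ and $W\ge-1/\sqrt l$ on $[0,2/l]$, then $U\ge\sqrt l$ on $[s,s+1/l]$. The vector process $(D_a)$ is independent of $U$, and with positive probability it stays in $[-1,1]^k$ for a unit of time. Hence $\pp(E_{l,i})\ge c\Psi_l$.

Let $l\le l'$, $h=|i/l-i'/l'|$ and $\varrho=e^{-h/2}$. The probability of $E_{l,i}\cap E_{l',i'}$ is at most
\[
P:=\pp\big(U(0)\ge\sqrt l,\ U(h)\ge\sqrt{l'}\big).
\]
Clearly $P\le\Psi_{l'}\le\Psi_le^{-(l'-l)/2}$. Considering $U(0)+U(h)$, we also find that $P\le\Psi(\sqrt{2l/(1+\varrho)})\le\Psi_le^{-cl\min\{h,1\}}$. The geometric mean of these bounds gives, with a smaller $c$,
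\[
P\le\Psi_l\exp\big(-c(l'-l)-cl'\min\{h,1\}\big).
\]
For fixed $(l,i)$, the sum of this expression over all $l'\ge l$ and all $i'$ with $h\le2+2\log l'$ is at most $K\Psi_l$.

If $h>2+2\log l'$, then $\varrho<1/(2l')$. Conditioning on $U(0)$ and applying \eqref{tilt} with $v=\sqrt{l'}$, we obtain
\[
P\le K\Psi_{l'}\,\ee\big[e^{U(0)/\sqrt l};\ U(0)\ge\sqrt l\big]\le K\Psi_l\Psi_{l'}.
\]
Thus every finite partial sum $M$ of $\sum\pi_{l,i}1_{E_{l,i}}$ satisfies $\ee M^2\le K(\ee M+(\ee M)^2)$. By the Paley--Zygmund inequality, $\pp(M\ge\ee M/2)\ge c$ whenever $\ee M\ge1$. Since $\ee M$ can be made arbitrarily large, the lemma follows.
\end{proof}

Next we replace $\mathscr J_f$ by a series. Assume for the moment that, for large $t$,
\begin{equation}\label{range}
f_-(t):=\sqrt{\tfrac1k\log t}\ \le\ f(t)\ \le\ \sqrt{\tfrac3k\log t}=:f_+(t).
\end{equation}
Fix a large $j_0$. For $j\ge j_0$ put
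\begin{gather*}
I_j=[2^j,2^{j+1}],\qquad\rho_j=\rho(2^j),\qquad\tau_j=\tau(2^j),\qquad w_j=\sqrt k\,f(2^j),\\
\kappa_j=w_j\sqrt{\rho_j},\qquad L_j=144\,j\rho_j,\qquad
\lambda_j(x)=2^jj^{\frac1\alpha-\frac k2}\exp\Big(-\frac{(w_j-x\sqrt{\rho_j})^2}{2(1-\rho_j)}\Big).
\end{gather*}
By \eqref{rho} and \eqref{range}, we have $\kappa_j\ge1$, $(\kappa_j+1)^2\le L_j$ and $\sqrt{L_j\rho_j}=o(w_j)$. For $l\ge1$ and $i\ge0$, define the \emph{cell} of level $l$ and its mass by
\[
J_{l,i}=\{j\ge j_0:\ i/l\le\tau_j<(i+1)/l,\ \ l\le L_j\},\qquad m_{l,i}=\sum_{j\in J_{l,i}}\lambda_j(\sqrt l),
\]
and let
\[
\mathscr S_f=\sum_{l\ge1}\sum_{i\ge0}\Psi_l\min\{1,m_{l,i}\}.
\]
Every cell is finite, because $\tau_j\to\infty$. Looking only at level $1$, we see that
\begin{equation}\label{level1}
\mathscr S_f<\infty\quad\text{implies}\quad\sum_j\lambda_j(1)<\infty.
\end{equation}

\begin{lemma}\label{lem:series}
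If $f$ is non-decreasing and satisfies \eqref{range}, then $\mathscr J_f<\infty$ if and only if $\mathscr S_f<\infty$.
\end{lemma}

\begin{proof}
A bounded range of $t$ contributes a finite amount to $\mathscr J_f$, and finitely many $j$ contribute a finite amount to $\mathscr S_f$. So the choice of $T$ and $j_0$ does not matter.

For a measure $\nu$ on $\rr$ and $h>0$, let $N(\nu,h)=\sum_{i\in\mathbb Z}\min\{1,\nu[ih,(i+1)h)\}$. This is monotone and subadditive in $\nu$. Consequently it changes by at most a bounded factor if the mass of $\nu$ is moved by distances $O(h)$, or if $h$ is changed by a factor of at most $2$. Let $\mu_x$ be the image of $\Lambda(t,x)\D t$ under $\tau$; it increases with $x$. The quantity $x^2\int\min\{1,m(s,x)\}\D s$ is the average of $N(\,\cdot\,,x^{-2})$ over translates of $\mu_x$. Splitting the range of $x$ at the points $\sqrt l$, we get
\begin{equation}\label{JN}
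\mathscr J_f\asymp\sum_{l\ge1}\Psi_l\,N(\mu_{\sqrt l},1/l).
\end{equation}

Let $t\in I_{j-1}\cup I_j$ and $l\le L_j$. By Lemma \ref{lem:r}(a) and \eqref{rho}, $\rho(t)=\rho_j+O(1/j)\asymp\rho_j$. Hence
\[
|\tau(t)-\tau_j|\le K/l,\qquad\sqrt{l\rho(t)}=\sqrt{l\rho_j}+O(j^{-1/2}).
\]
Together with \eqref{z} and the monotonicity of $f$, this gives
\[
\Lambda(t,\sqrt l)\ge c\,2^{-j}\lambda_j(\sqrt l)\ \text{ on }I_{j-1},\qquad\Lambda(t,\sqrt l)\le K2^{-j}\lambda_j(\sqrt l)\ \text{ on }I_j.
\]
By the first bound, $\mathscr J_f<\infty$ implies $\mathscr S_f<\infty$. By the second, the times $t\in I_j$ with $l\le L_j$ contribute at most $K\mathscr S_f$ to \eqref{JN}.

It remains to consider $l>L_j$. For $u\ge2$ and $y\ge0$ we have $z(u-y)\le Kz(u)e^{2kuy}$. For $y\le u/2$ this follows from \eqref{z}, and for $y>u/2$ the right side is at least $1$. Hence, for $t\in I_j$ and $l>L_j$,
\[
\Lambda(t,\sqrt l)\le K\Lambda(t,1)\,e^{3\sqrt{lj\rho_j}}\le K2^{-j}\lambda_j(1)\,e^{l/4}.
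\]
These terms contribute at most $K\sum_j\lambda_j(1)$ to \eqref{JN}. By \eqref{level1}, this is finite if $\mathscr S_f$ is.
\end{proof}

The last lemma is the usual truncation of the boundary; compare \cite{W,QW}.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem \ref{thm:test} for functions satisfying \eqref{range}.
\end{lemma}

\begin{proof}
Assume the theorem for such functions. The Borel--Cantelli lemma and \eqref{z} give $\pp(\mathscr E_{f_+})=0$, and so $\mathscr J_{f_+}<\infty$. For $\tilde f=\min\{f,f_+\}$ we have $\mathscr E_{\tilde f}=\mathscr E_f\cup\mathscr E_{f_+}$ and $\mathscr J_f\le\mathscr J_{\tilde f}\le\mathscr J_f+\mathscr J_{f_+}$. We may therefore assume that $f\le f_+$.

If \eqref{range} still fails, then $f<f_-$ at arbitrarily large times. The function $\hat f=\max\{f,f_-\}$ satisfies \eqref{range}, and for it $w_j^2\le(j+1)\log2$ for infinitely many $j$. Along these $j$ we have $\lambda_j(1)\to\infty$, so $\mathscr J_{\hat f}=\infty$ by \eqref{level1} and Lemma \ref{lem:series}. Hence $\mathscr J_f=\infty$ and $\pp(\mathscr E_f)\ge\pp(\mathscr E_{\hat f})=1$.
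\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The event $\mathscr E_f$ occurs if and only if, for some fixed set of $k$ copies, their minimum exceeds $f$ at arbitrarily large times. It is therefore enough to decide whether
\[
\mathscr E_f'=\{X_{1:k}(t)>f(t)\text{ for arbitrarily large }t\}
\]
has probability $0$ or $1$. No other value is possible. Indeed, $f$ is non-decreasing, so $\mathscr E_f'$ is contained in its preimage under the unit time shift and is thus invariant up to a null set. By \eqref{A2} and Maruyama's theorem \cite{Mar}, that shift is mixing.

\begin{proof}[\bf Proof of Theorem \ref{thm:test}]
By Lemmas \ref{lem:series} and \ref{lem:reduce}, we may assume \eqref{range} and work with $\mathscr S_f$.

\smallskip\noindent\textit{Step 1. The running mean over one cell.}
Define $j_0<j_1<\cdots$ by
\[
j_\nu=\min\{j>j_{\nu-1}:\ \rho_{j_{\nu-1}}-\rho_j\ge1/j\}.
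\]
By minimality and Lemma \ref{lem:r}(a),
\begin{equation}\label{greedy}
1/j_\nu\le\rho_{j_{\nu-1}}-\rho_{j_\nu}\le K/j_\nu.
\end{equation}
For $j_{\nu-1}\le j<j_\nu$, put $t_j=2^{j_\nu}$ and $s_j=\rho_{j_{\nu-1}}+\rho_{j_\nu}$. Then
\[
I_j\subset[0,t_j],\qquad\rho(t_j)=\rho_j+O(1/j),\qquad s_j=2\rho_j+O(1/j).
\]
We claim that there is $l_0\ge2$ such that
\begin{equation}\label{cell}
\pp\Big(\max_{j\in J_{l,i}}V(t_j)>\sqrt{l-1}\Big)\le K\Psi_l\quad\text{for all }l\ge l_0\text{ and all }i.
\end{equation}

If $t_j=2^{j_\nu}<t_{j'}=2^{j_{\nu'}}$, then \eqref{cov} and \eqref{greedy} give
\[
\ee(Y_1(t_j)-Y_1(t_{j'}))^2\le\rho_{j_\nu}-\rho_{j_{\nu'}}+K/j_\nu\le K(\rho_{j_{\nu-1}}-\rho_{j_{\nu'}})\le K(s_j-s_{j'}).
\]
Let $\varrho=e^{-i/l}$. For $j\in J_{l,i}$ we have $\rho_j=\varrho(1+O(1/l))$ and $1/j\le144\varrho/l$. So the numbers $s_j/\varrho$ lie in an interval of length $K/l$, and $\Var Y_1(t_j)\ge\varrho/2$ if $l$ is large. Nonzero vectors of a Hilbert space satisfy $\|y\|\|y'\|\,\big\|y/\|y\|-y'/\|y'\|\big\|^2\le\|y-y'\|^2$. Hence
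\[
\ee(V(t_j)-V(t_{j'}))^2\le K|s_j-s_{j'}|/\varrho\le K/l,\qquad j,j'\in J_{l,i}.
\]
Fix $j'\in J_{l,i}$. Sudakov--Fernique comparison with a Brownian motion at the times $Ks_j/\varrho$ gives $\ee\max_j|V(t_j)-V(t_{j'})|\le K/\sqrt l$. Since the variances equal $1$, also $|\Cov(V(t_j)-V(t_{j'}),V(t_{j'}))|\le K/l$. Lemma \ref{lem:local} with $v=y=\sqrt{l-1}$ yields \eqref{cell}.

\smallskip\noindent\textit{Step 2. If $\mathscr S_f<\infty$, then $\pp(\mathscr E_f')=0$.}
Call a cell \emph{full} if $m_{l,i}\ge1$. Let $l_j$ be the lowest level of a full cell containing $j$, with $l_j=\infty$ if there is none. Finiteness of $\mathscr S_f$ gives
\begin{equation}\label{two}
\sum_{\text{full cells}}\Psi_l<\infty\qquad\text{and}\qquad\sum_jR_j<\infty,\quad\text{where }R_j=\sum_{l<l_j,\ l\le L_j}\Psi_l\lambda_j(\sqrt l).
\end{equation}
Let $A_j=\{\sup_{I_j}X_{1:k}>f(2^j)\}$. It suffices to show that almost surely only finitely many $A_j$ occur.

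Suppose first that $l_j=\infty$. There are at least $2\kappa_j$ integers $l$ in $[\kappa_j^2,(\kappa_j+1)^2]$, and all of them appear in $R_j$. By \eqref{zeta}, each contributes at least $c\,2^jz(f(2^j))/\kappa_j$. Hence $\pp(A_j)\le2^jz(f(2^j))\le KR_j$, which is summable.

Now consider the indices with $l_j<\infty$, and assume that there are infinitely many. By \eqref{two}, each level has finitely many full cells. So $l_j\to\infty$ and $j\rho_j\ge l_j/144\to\infty$ along these indices. Apply \eqref{first1} with $t=t_j$, $I=I_j$, $w=w_j$, $\varrho=\rho_j$ and $l=l_j-1$. For large $j$ it gives
\[
\pp\big(A_j\cap\{V(t_j)\le\sqrt{l_j-1}\}\big)\le KR_j+e^{-j},
\]
which is summable. On the other hand, by \eqref{two}, the event in \eqref{cell} almost surely occurs for only finitely many full cells. Since cells are finite, $V(t_j)\le\sqrt{l_j-1}$ for all but finitely many of these $j$. This completes Step 2.

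\smallskip\noindent\textit{Step 3. If $\mathscr S_f=\infty$, then $\pp(\mathscr E_f')>0$.}
We use the notation of Lemma \ref{lem:cantor}. For $a\le k$ and $j\ge j_0$, take Brownian motions $W_a$, standard normal variables $N_a$ and tree fields $\xi_{a,j}$ on $\mathcal T_j$, all independent. Define
\[
Z_a(t)=W_a(\rho_j)+\sqrt{K_0/j}\,N_a+\sqrt{1-\sigma_j^2}\,\xi_{a,j}(t),\qquad t\in\mathcal T_j.
\]
This process has unit variance. Its covariance is $\sigma_j^2+(1-\sigma_j^2)q_d$ within $\mathcal T_j$, and it is $\rho_j+K_0/\sqrt{ij}\ge\sigma_j^2$ between $\mathcal T_i$ and $\mathcal T_j$ for $i<j$. By Lemma \ref{lem:cantor}, it dominates the covariance of $X_a$. It follows that, for every finite $F\subset\bigcup_j\mathcal T_j$,
\[
\pp\big(X_{1:k}(t)>f(t)\text{ for some }t\in F\big)\ge\pp\big(\min_aZ_a(t)>f(t)\text{ for some }t\in F\big).
\]
To see this, replace the copies one at a time. Given the other copies, the event says that the remaining copy exceeds $f$ somewhere on a fixed subset of $F$, so Slepian's inequality applies. Now let $F$ exhaust $\bigcup_{j\ge i}\mathcal T_j$ and then let $i\to\infty$. We see that it suffices to show that, with positive probability, infinitely many of the events
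\[
B_j=\Big\{\max_{t\in\mathcal T_j}\min_aZ_a(t)>f(2^j)\Big\}
\]
occur. These events are conditionally independent given $\mathcal F=\sigma(W_a,N_a:a\le k)$.

Let $U_a(s)=e^{s/2}W_a(e^{-s})$, so that $W_a(\rho_j)=\sqrt{\rho_j}\,U_a(\tau_j)$. Define $D_a$ and $E_{l,i}$ as in Lemma \ref{lem:ou}. Suppose that $j\in J_{l,i}$, that $E_{l,i}$ occurs, and that all $N_a\ge0$. Then $B_j$ occurs as soon as some $t\in\mathcal T_j$ satisfies
\[
\xi_{a,j}(t)>v_a:=\frac{f(2^j)-\sqrt{\rho_j}\,\big(\sqrt{l/k}+D_a(\tau_j)\big)}{\sqrt{1-\sigma_j^2}}\quad\text{for all }a.
\]
Here $v_a\asymp\sqrt j\asymp\sqrt{H_j}$. Since $\sum_aD_a=0$,
\[
\sum_av_a^2=\frac{(w_j-\sqrt{l\rho_j})^2+\rho_j\sum_aD_a(\tau_j)^2}{1-\sigma_j^2}=\frac{(w_j-\sqrt{l\rho_j})^2}{1-\rho_j}+O(1).
\]
Thus $2^{H_j}\prod_a\Psi(v_a)\asymp\lambda_j(\sqrt l)$, and Lemma \ref{lem:tree} gives
\begin{equation}\label{cond}
\pp(B_j\mid\mathcal F)\ge c\min\{1,\lambda_j(\sqrt l)\}.
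\end{equation}

Let $\hat l_j$ be the highest level of a cell $J_{l,i}\ni j$ for which $E_{l,i}$ occurs. In the sums below, we omit the indices $j$ that have no such cell. For real $l\in[1,L_j]$,
\[
\frac{\mathrm d}{\mathrm dl}\log\lambda_j(\sqrt l)=\frac{\sqrt{\rho_j}\,(w_j-\sqrt{l\rho_j})}{2\sqrt l\,(1-\rho_j)}\ge c,
\]
so $\lambda_j(\sqrt l)$ grows at least geometrically in $l$. Therefore
\[
\sum_{l,i}\min\{1,m_{l,i}\}\,1_{E_{l,i}}\le\sum_j\sum_{l\le\hat l_j}\lambda_j(\sqrt l)\le K\sum_j\lambda_j\big(\hat l_j^{\,1/2}\big).
\]
By Lemma \ref{lem:ou}, the left side is infinite with positive probability. That event is independent of $\{\min_aN_a\ge0\}$. On the intersection of the two, \eqref{cond} shows that $\sum_j\pp(B_j\mid\mathcal F)=\infty$. The second Borel--Cantelli lemma, applied conditionally on $\mathcal F$, finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
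Both counterexamples use a step boundary. Given an increasing sequence of large integers $j_m$, let
\begin{equation}\label{step}
u_m=f_1(2^{j_m}),\qquad f(t)=\min\{u_m,f_+(t)\}\quad\text{for }2^{j_{m-1}}<t\le2^{j_m}.
\end{equation}
Then $f$ is non-decreasing and satisfies \eqref{range}. Since $2^{j_m}z(u_m)\asymp1$, we have $\mathscr I_f=\infty$. As $\pp(\mathscr E_{f_+})=0$, we have $\pp(\mathscr E_f)=0$ whenever the probabilities
\[
P_m=\pp\Big(\sup_{[0,2^{j_m}]}X_{1:k}>u_m\Big)
\]
are summable.

\smallskip\noindent\textit{Part \textup{(i)}.}
Finiteness of $\mathscr I_f$ always implies $\pp(\mathscr E_f)=0$, by the Borel--Cantelli lemma. Suppose that $r(t)=O(1/\log t)$ and $\mathscr I_f=\infty$. As in the proof of Lemma \ref{lem:reduce}, we may assume \eqref{range}. The $\kappa_j$ are bounded, so $\lambda_j(1)\asymp2^jz(f(2^j))$ by \eqref{zeta}. Hence $\sum_j\lambda_j(1)=\infty$. By \eqref{level1}, $\mathscr S_f=\infty$, and so $\pp(\mathscr E_f)=1$.

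Conversely, if $r(t)\log t$ is unbounded, choose $j_m$ with $j_m\rho_{j_m}\ge m$, and let $f$ be as in \eqref{step}. Apply \eqref{first2} with $j=j_m$, $t=2^j$, $u=u_m$, $\varrho=\rho_j$ and $l=\lfloor\kappa^2/4\rfloor$. Since $\kappa^2\ge cm$, we get $P_m\le Ke^{-cm}$. Thus \eqref{QW} fails for $f$.

\smallskip\noindent\textit{Part \textup{(ii)}.}
Let $j_m=2^{m^2}$ and $y_m=j_m\log2$ for $m\ge m_0$, where $m_0$ is large. Let $\nu$ be the probability measure which has density $(1+1/m)/y_m$ on $[y_m-m^3,y_m]$ for each $m\ge m_0$, and the rest of its mass at $0$. Put
\[
r(t)=\int\exp\big(-|t|^\alpha e^{-\alpha y}\big)\,\nu(\mathrm dy).
\]
This is a mixture of correlation functions. It is decreasing on $[0,\infty)$ and satisfies \eqref{A1} and \eqref{A2}.

We have $r(e^x)=\int\chi(x-y)\,\nu(\mathrm dy)$ with $\chi(x)=\exp(-e^{\alpha x})$. Here $-\chi'$ is a probability density, and both $\chi'$ and $\chi-1_{(-\infty,0)}$ decay exponentially. The density of $\nu$ at $y$ is at most $(1+o(1))/y$. Splitting the integral at $|x-y|=\sqrt x$, we find that
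\[
0\le-\frac{\mathrm d}{\mathrm dx}r(e^x)\le\frac{1+o(1)}x,\qquad r(e^x)=\nu(x,\infty)+O(1/x).
\]
So the upper limit in \eqref{A3} is at most $1$ for every $A$. In particular, Lemma \ref{lem:r}(a),(b) and Lemmas \ref{lem:first} and \ref{lem:series} remain valid.

Let $f$ be as in \eqref{step}. Since $\nu(y_m,\infty)=O(1/y_m)$, we have $\rho_{j_m}=O(1/j_m)$. By \eqref{zeta}, $\lambda_{j_m}(1)\asymp1$. Hence $\mathscr J_f=\infty$, by \eqref{level1} and Lemma \ref{lem:series}.

To bound $P_m$, cover $[0,2^{j_m}]$ by $\lceil e^{m^3}\rceil$ intervals of length $t=e^{y_m-m^3}$. By stationarity we may apply \eqref{first2} to each of them, with
\[
j=j_m,\qquad u=u_m,\qquad\varrho=(m^3+m^2)/y_m,\qquad l=2m^3+m^2.
\]
Here $w^2=2y_m+O(\log y_m)$. So $\kappa^2=2m^3+2m^2+o(1)$ and $\kappa-\sqrt l\sim\sqrt{m/8}$. Consequently
\[
P_m\le K\big(e^{-m^2/2}+m^3e^{-cm}+e^{m^3-j_m}\big),
\]
and $\pp(\mathscr E_f)=0$. In view of Theorem \ref{thm:test}, the upper limit in \eqref{A3} cannot be smaller than $1$ for any $A$.
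\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lil}]
\textit{Step 1. Reduction to an integral in $s$.}
The function $t|\rho'(t)|$ is eventually non-increasing. Hence
\[
\tfrac12\,t|\rho'(t)|\log t\le\rho(\sqrt t)-\rho(t)\to0,
\]
and \eqref{A3} holds for large $A$. Since $\rho(t)\log t\to\infty$, condition \eqref{rho} holds as well, and $\ell(t)\sim\log t$.

Let $b$ be non-decreasing with $1\le b(s)\le K\sqrt{\log s}$ for large $s$, and define $f$ by \eqref{fb}. We check that $f$ is eventually non-decreasing. As $\ell(t)-\log t$ is non-decreasing, the first term of $f$ increases at rate at least $c/(t\sqrt{\log t})$. As $b(\tau(t))\le K\sqrt{\rho(t)\log t}$, the second term decreases at rate at most $K|\rho'(t)|\sqrt{\log t}$, which is of smaller order. So Theorem \ref{thm:test} applies.

Write
\[
\mathscr J_f=\int_0^\infty Q(s)\D s,\qquad Q(s)=\int_1^\infty x^2e^{-x^2/2}\min\{1,m(s,x)\}\D x.
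\]
The function $Q$ is bounded, and the range $x>3\sqrt{\log s}$ contributes $O(s^{-4})$ to it. Let $x\le3\sqrt{\log s}$ and $s\le\tau(t)\le s+1$. Then $\Lambda(t,x)=z(g(t)-y)$, where
\[
y=(x-b(\tau(t)))\sqrt{\frac{\rho(t)}{k(1-\rho(t))}}\to0\quad\text{as }s\to\infty.
\]
By \eqref{z}, $z(g-y)\asymp z(g)e^{kgy}$ and $z(g(t))\asymp e^{-\ell(t)}=\tau'(t)$. The substitution $\sigma=\tau(t)$ therefore gives
\begin{equation}\label{mreg}
m(s,x)\asymp\int_s^{s+x^{-2}}e^{\kappa(\sigma)(x-b(\sigma))}\D\sigma,\qquad
\kappa(\tau(t)):=g(t)\sqrt{\frac{k\rho(t)}{1-\rho(t)}}\sim\sqrt{2\rho(t)\log t}.
\end{equation}
In particular, $\kappa(s)^2/(2\log s)\to\gamma$.

\smallskip\noindent\textit{Step 2. Proof of \textup{(i)}.}
Take $b(s)=a\sqrt{2\log s}$ with $a>0$, and write $x=y\sqrt{2\log s}$. If $\gamma<\infty$, then \eqref{mreg} gives $m(s,x)=s^{2\sqrt\gamma(y-a)+o(1)}$, uniformly for $1\le x\le3\sqrt{\log s}$. Hence $Q(s)=s^{-I(a)+o(1)}$ as long as $I(a)<4$, where
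\[
I(a)=\min_{y\ge0}\big\{y^2+2\sqrt\gamma\,(a-y)^+\big\}=\begin{cases}a^2&\text{if }a\le\sqrt\gamma,\\2a\sqrt\gamma-\gamma&\text{if }a>\sqrt\gamma.\end{cases}
\]
If $\gamma=\infty$, the same holds with $I(a)=a^2$. Indeed, the upper bound is then valid with any finite number in place of $\gamma$, and the lower bound comes from $x\in[b(s)+1,b(s)+2]$, where $m(s,x)\ge cx^{-2}$.

The function $I$ is continuous and strictly increasing. By Theorem \ref{thm:test}, the upper limit in (i) is almost surely the solution of $I(a)=1$. This solution is $1$ for $\gamma\ge1$ and $(1+\gamma)/(2\sqrt\gamma)$ for $\gamma<1$.

\smallskip\noindent\textit{Step 3. Proof of \textup{(ii)}.}
Now $\kappa(s)\ge\log s\ge2b(s)$ for large $s$. Write $b=b(s)$. For $1\le x\le b$, relation \eqref{mreg} gives
\[
x^2e^{-x^2/2}m(s,x)\le Ke^{-x^2/2-2b(b-x)}\le Ke^{-b^2/2-b(b-x)}.
\]
For $x>b$ we bound the minimum by $1$. Altogether, $Q(s)\le Kbe^{-b^2/2}$.

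In the other direction, let $\bar b=b(s+1)$ and $x\in[\bar b+1/\bar b,\bar b+2/\bar b]$. For large $s$ we have $\log s\ge\bar b^2/5$, so \eqref{mreg} gives $m(s,x)\ge c\,\bar b^{-2}e^{\bar b/5}\ge c$. Hence $Q(s)\ge c\,\bar be^{-\bar b^2/2}$. Thus $\mathscr J_f$ and $\int^\infty b(s)e^{-b(s)^2/2}\D s$ converge or diverge together, and Theorem \ref{thm:test} completes the proof.
\end{proof}

\end{document}
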